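# Posterior limits in high-dimensional multi-study factor analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian multi-study factor analysis is used to decide how much of the covariance among $p$ variables replicates across studies, often with $p$ larger than the total sample size $n$. We find the limit of the exact posterior as $n$ and $p$ diverge, for dense loadings and unknown residual variances. The limit solves a finite-dimensional optimization problem over the symmetry group of the model. For standard priors, including Gaussian priors with unknown column scales and the multiplicative gamma process, the posterior is consistent when $p/n\to0$. Otherwise it is in general inconsistent, even though the model is correctly specified and identified. For Gaussian priors we give the limit explicitly: study-specific variation is reported as shared. Credible intervals can already have vanishing coverage when $p\gg(n\log n)^{1/2}$. When $p/n\to\infty$, an obstruction of the same kind holds for every prior with sign-symmetric study-specific loadings. Finally, we show that multiplying the loadings by one small random matrix restores consistency at every ratio $p/n$, without identifiability constraints and with unknown latent dimensions.

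## 1 Introduction

When the same variables are measured in several studies, patterns of dependence that recur in all of them are more credible than patterns seen in only one. In genomics the latter are often batch effects. Multi-study factor analysis (De Vito et al., 2019) separates the two by writing observation $i$ of study $s$ as
$$
y_{si}=\Lambda m_{si}+\Gamma_s f_{si}+e_{si}\qquad(i=1,\dots,n_s;\ s=1,\dots,S). \tag{1}
$$
Here $\Lambda\in\mathbb R^{p\times k}$, $\Gamma_s\in\mathbb R^{p\times q_s}$, the factors $m_{si}$ and $f_{si}$ are independent standard Gaussian vectors, and $e_{si}\sim N_p(0,\Sigma)$ with $\Sigma=\mathrm{diag}(\sigma_1^2,\dots,\sigma_p^2)$. Study $s$ has covariance $\Lambda\Lambda^\top+\Gamma_s\Gamma_s^\top+\Sigma$, and the first term is reported as the replicable part.

Bayesian implementations place independent shrinkage priors on $\Lambda$ and the $\Gamma_s$ (De Vito et al., 2021; Hansen et al., 2025), usually the multiplicative gamma process of Bhattacharya and Dunson (2011). Grabski et al. (2023) also allow factors shared by subsets of studies. The difficulties of these methods in high dimensions have been attributed to two causes. One is computation. The other is information switching, the possibility of moving columns of $\Lambda$ into every $\Gamma_s$ when the latent dimensions are overstated (Chandra et al., 2025).

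Mauri, Anceschi and Dunson (2025), building on Chattopadhyay et al. (2024), avoid both problems. They fix the factors at spectral estimates and prove contraction and coverage results for a surrogate posterior. This leaves open whether the exact posterior, which all these methods approximate or replace, gives the right answer. The contraction theorems of Pati et al. (2014) and Chandra et al. (2025) assume sparse loadings, and the latter also confines $\Gamma_s$ to the column space of $\Lambda$.

A parallel frequentist literature estimates the shared subspace (Lock et al., 2013), for which minimax results are now available (Yang and Ma, 2025; Song et al., 2026). There the specific components are orthogonal to the shared one by convention. Model (1) instead identifies the split through independence of the factors, and allows collinear loadings.

The closest work to ours is Ma and Liu (2022). For a single study, they found that independent priors can inflate the magnitude of the loadings when $p\gg n$, and they proposed orthonormal factors as a remedy. We also use the idea of moving along a group orbit, due to Liu and Wu (1999) and Liu and Sabatti (2000). For Gaussian priors, a criterion of the same form as ours has been used to accelerate variational algorithms (Luttinen and Ilin, 2010; Virtanen et al., 2012). To our knowledge, the limit of the posterior has not been determined before, even for one study.

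We show that the exact posterior fails for a reason unrelated to computation or identifiability. The data determine the product of factors and loadings very accurately. The choice among its factorizations rests on $O(n)$ terms from the law of the factors and $O(p)$ terms from the prior on the loadings, so the prior does not wash out. Our results are as follows.

- Theorem 1 locates the posterior for every limit of $p/n$ in $[0,\infty]$ and every pattern of sharing. Its corollaries establish inconsistency, give the limit explicitly for Gaussian priors, and characterize the Gaussian hierarchies that are consistent.
- Theorem 2 gives an obstruction for arbitrary sign-symmetric priors, with any number of columns.
- Theorem 3 repairs any prior covered by Theorem 1. The exact posterior then contracts, up to logarithms, at the rate that Mauri et al. (2025) give for their surrogate.
- Theorem 4 shows that coverage is lost long before consistency, and that the repair removes the responsible bias.

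## 2 Methodology

### 2.1 Notation

We write $A^{(h)}$ for column $h$ of a matrix $A$, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. True values carry the subscript $0$, and $n=\sum_sn_s$. Positive constants $c,C$ do not depend on $n$ or $p$ and may change between lines.

An event holds *with high probability* if its posterior probability tends to one in probability under the true model. We write $\xi=O_\Pi(a_n)$ if $\limsup_n E\,\Pi(|\xi|>Ma_n\mid Y)\to0$ as $M\to\infty$.

### 2.2 Symmetries of the model

We allow a general pattern of sharing. Let $B\in\mathbb R^{p\times d}$ collect all loadings, and let column $h$ be active in a nonempty set $T_h$ of studies. Put $J_s=\{h:s\in T_h\}$ and $d_s=|J_s|$. Stacking the studies gives
$$
Y=ZB^\top+E. \tag{2}
$$
The rows of $Z\in\mathbb R^{n\times d}$ belonging to study $s$ are standard Gaussian on $J_s$ and zero elsewhere. We write $Z_s$ for this $n_s\times d_s$ block and $B_s$ for the columns of $B$ in $J_s$. Model (1) is the case $B=[\Lambda\ \Gamma_1\cdots\Gamma_S]$, and whenever we refer to it we take $S\ge2$. Ordinary factor analysis is (2) with $S=1$.

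Define the group
$$
\mathcal G=\{A\in\mathbb R^{d\times d}\text{ invertible}:\ A_{lh}=0\text{ unless }T_l\supseteq T_h\}.
$$
For $A\in\mathcal G$, let $A_s$ be its $J_s\times J_s$ submatrix. Then $(AA')_s=A_sA'_s$. The map $(B,Z)\mapsto(BA,ZA^{-\top})$ sends $(B_s,Z_s)$ to $(B_sA_s,Z_sA_s^{-\top})$. It preserves both the zero pattern of $Z$ and the product $ZB^\top$.

Let $\mathcal K$ be the set of orthogonal matrices in $\mathcal G$. These only rotate columns with the same $T_h$, so they leave every covariance component unchanged. In model (1), each $Q\in\mathcal G$ can be written uniquely so that $B=B_0Q$ reads
$$
\Lambda=\Lambda_0D_0,\qquad \Gamma_s=(\Gamma_{0s}-\Lambda_0\beta_s)D_s, \tag{3}
$$
with $D_0,\dots,D_S$ invertible and $\beta_s\in\mathbb R^{k\times q_s}$. We call the $\beta_s$ shears. Their role is visible in an exact identity.

**Proposition 1.** *Suppose that, given scales $r_1,\dots,r_d$, the columns of $B$ are a priori independent $N_p(0,r_h^2I)$ and independent of $\Sigma$. Let $l\ne h$ and $T_l\supseteq T_h$. For every data set, the posterior distribution of*
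$$
\frac{B^{(l)\top}B^{(h)}/r_h^2-Z^{(l)\top}Z^{(h)}}{\big(\|B^{(l)}\|^2/r_h^2+\|Z^{(h)}\|^2\big)^{1/2}}
$$
*is standard Gaussian.*

Collinear loadings have an inner product of order $p$. The posterior must then give the corresponding factors a sample correlation of order $p/n$, although the true factors are independent.

### 2.3 Prior specification

We consider priors of the form
$$
B=UR,\qquad U_{jh}\overset{\text{iid}}{\sim}g,\qquad R\sim\pi_R,\qquad \sigma_j^2\overset{\text{iid}}{\sim}IG(a_\sigma,b_\sigma), \tag{4}
$$
with $U,R,\Sigma$ independent. The support of $\pi_R$ is a closed subgroup $\mathcal H$ of $\mathcal G$. Three cases matter most.

1. $\mathcal H=\{I\}$ gives independent priors of fixed scale.
2. $\mathcal H=\mathcal D$, the positive diagonal matrices, gives unknown column scales. With Student $g$ this includes the multiplicative gamma process truncated at the fitted dimensions.
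3. $\mathcal H=\mathcal G$ gives what we call a *fully mixed* prior. It extends the diagonal parameter expansion of Ghosh and Dunson (2009) to the whole symmetry group.

### 2.4 Posterior computation

Full mixing adds one conjugate step, of dimension at most $d^2$, to the usual Gibbs sampler. Give the free entries of $R$ independent standard Gaussian priors. Conditionally on $(U,Z,\Sigma)$ they are jointly Gaussian. The precision between entries $(l,h)$ and $(l',h')$ is
$$
1\{l=l',h=h'\}+(U^\top\Sigma^{-1}U)_{ll'}(Z^\top Z)_{hh'},
$$
and the precision times the mean has entries $(U^\top\Sigma^{-1}Y^\top Z)_{lh}$. The rows of $U$ are updated by regression on $ZR^\top$, and the other steps are unchanged.

## 3 Theoretical support

Except in Theorem 2, we work under the following conditions.

**Assumption 1.** The data follow (2) with parameters $B_0$ and $\Sigma_0$. The quantities $S,d,T_1,\dots,T_d$ are fixed, $n_s/n\to w_s>0$, and $c\le\sigma_{0j}^2\le C$.

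**Assumption 2.** The empirical distribution of the rows $b_{0j}$ of $B_0$ converges in Wasserstein-2 distance to a law $\mu_0$. With $\ell_n=1+\max_j\|b_{0j}\|^2$,
$$
\epsilon_n=\{\ell_n(n^{-1}+p^{-1})\log(np)\}^{1/2}\to0 .
$$

For bounded loadings, the last condition only asks that $\log p=o(n)$ and $\log n=o(p)$.

**Assumption 3.** The prior is (4), with $g,\pi_R,a_\sigma,b_\sigma$ fixed. The density $g$ is even, positive and continuously differentiable. Its score $\psi=-g'/g$ satisfies $x\psi(x)>0$ for $x\neq0$ and $|\psi(x)|\le C(1+|x|)$. For some $\alpha>1$,
$$
g(x)\le C(1+|x|)^{-\alpha},\qquad \sup_{a\ne0}\mu_0\{b:a^\top b=0\}<1-1/\alpha .
$$

Assumption 3 implies that $\Omega_0=\int bb^\top d\mu_0$ is positive definite. This is a quantitative form of the linear independence condition that identifies the model (De Vito et al., 2019). For Gaussian $g$ nothing more is required. For Student $g$ with three degrees of freedom, each hyperplane may carry any mass below $3/4$, so many loadings may be exactly zero.

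For $A,Q\in\mathcal G$, define
$$
\Phi(A)=\sum_{h=1}^d\int\log g(b^\top A^{(h)})\,d\mu_0(b)+\log|\det A|,
$$
$$
\kappa(Q)=\sum_{s=1}^Sw_s\Big(\log|\det Q_s|+\tfrac12\|Q_s^{-1}\|_F^2\Big).
$$
The function $\Phi$ is the contribution of the prior. The function $\kappa$ is the contribution of the factors, and it is minimized exactly on $\mathcal K$.

For $0<\omega<\infty$, let $\mathcal M_\omega$ be the set of maximizers of
$$
\omega\,\Phi(A)-\kappa(AR),\qquad(A,R)\in\mathcal G\times\mathcal H. \tag{5}
$$
Let $\mathcal M_\infty$ consist of the pairs in which $A$ maximizes $\Phi$ and $R$ minimizes $\kappa(A\,\cdot)$ over $\mathcal H$. Put $\mathcal Q_\omega=\{AR:(A,R)\in\mathcal M_\omega\}$ for $\omega>0$, and $\mathcal Q_0=\mathcal K$.

**Theorem 1 (Limit of the posterior).** *Suppose Assumptions 1–3 hold and $p/n\to\omega\in[0,\infty]$. Then $\mathcal Q_\omega$ is nonempty and compact. For every $\delta>0$, with high probability,*
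$$
\min_{Q\in\mathcal Q_\omega}\|B-B_0Q\|_F\le\delta p^{1/2}.
$$

We call the posterior *consistent* if this conclusion holds with $\mathcal K$ in place of $\mathcal Q_\omega$. In particular, it is consistent when $p/n\to0$. We say that it *misses* a covariance matrix if, for some $\delta>0$, the Frobenius distance from the true value exceeds $\delta p$ with high probability. The true components have norm of order $p$, so this is a relative error bounded away from zero.

In model (1), write a row of $B$ as $b=(\lambda,\gamma_1,\dots,\gamma_S)$.

**Corollary 1 (Inconsistency of standard priors).** *In model (1), let $\omega\in(0,\infty]$ and let $\mathcal H$ be $\{I\}$ or $\mathcal D$. Suppose that $g$ is Gaussian or that $\mu_0$ is centred and elliptical. If $\int\lambda\gamma_s^\top d\mu_0\ne0$, the posterior misses both $\Gamma_s\Gamma_s^\top$ and $\Lambda\Lambda^\top+\Gamma_s\Gamma_s^\top$. If $\mathcal H=\mathcal D$, it also misses $\Lambda\Lambda^\top$.*

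The error therefore affects the low-rank covariance of the study itself, and cannot be removed by relabelling components. Its form is explicit for Gaussian priors.

**Corollary 2 (Specific variation is reported as shared).** *In model (1), let $g$ be Gaussian, $\mathcal H=\mathcal D$ and $0<\omega<\infty$. For every $Q\in\mathcal Q_\omega$, the loadings $B_0Q$ satisfy*
$$
\Lambda\Lambda^\top=\Lambda_0\Big(I+\sum_sw_s\beta_s\beta_s^\top\Big)\Lambda_0^\top,\qquad
\Gamma_s\Gamma_s^\top=(\Gamma_{0s}-\Lambda_0\beta_s)(\Gamma_{0s}-\Lambda_0\beta_s)^\top,
$$
*where $(\beta_1,\dots,\beta_S)$ minimizes*
$$
\log\det\Big(I+\sum_sw_s\beta_s\beta_s^\top\Big)+\omega\sum_s\log\det\int(\gamma_s-\beta_s^\top\lambda)(\gamma_s-\beta_s^\top\lambda)^\top d\mu_0. \tag{6}
$$
*The posterior is consistent if and only if $\int\lambda\gamma_s^\top d\mu_0=0$ for every $s$.*

The error in the shared covariance is always positive semidefinite. As $\omega$ grows, $\beta_s$ tends to the regression coefficient of $\gamma_s$ on $\lambda$. The posterior thus moves from the decomposition defined by (1) to the orthogonal decomposition of Lock et al. (2013).

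**Corollary 3 (Which hierarchies are consistent).**

*(a) Let $g$ be Gaussian and $0<\omega<\infty$. The posterior is consistent for all true loadings satisfying the assumptions if and only if $\mathcal G=\mathcal K\mathcal H\mathcal K$.*

*(b) Let $S=1$, $\mathcal H=\mathcal D$ and $\omega=\infty$, and let $g$ be non-Gaussian with finite variance. Let $\mu_0$ be the law of $A_*^{-\top}u$, where $u$ has independent entries with density $g$. If the columns of $A_*$ are not orthogonal, the posterior misses $BB^\top$.*

**Remark 1.** For one study, $\mathcal G=\mathcal K\mathcal D\mathcal K$ is the singular value decomposition. Unknown column scales therefore make a Gaussian prior consistent. With several studies, $\mathcal K\mathcal D\mathcal K$ contains no nonzero shears, so the same device fails. Part (b) shows that the multiplicative gamma process can fail even for one study.

Theorem 1 uses the correct number of columns, whereas many priors choose this number adaptively. Our next result needs none of Assumptions 1–3.

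Let $\theta=(\Lambda,\Gamma_1,\dots,\Gamma_S,\Sigma)$, allowing infinitely many columns with square-summable rows. Let $\theta^t$ be obtained by adding $t\Lambda^{(1)}$ to the first column of $\Gamma_1$. With $[x]=\max\{-1,\min(1,x)\}$, define the overlap
$$
\zeta(\theta)=p^{-2}\sum_{j,j'}\big[(\Lambda\Lambda^\top)_{jj'}\big]\big[(\Gamma_1\Gamma_1^\top)_{jj'}\big].
$$

**Theorem 2 (Sign-symmetric priors).** *Let $n_1\to\infty$ and $p/n_1\to\infty$. Let $\Pi$ be any prior that is invariant under reversing the sign of any row of $\Gamma_1$. Fix $t\ne0$, draw $\theta$ from $\Pi$, and generate the data from $\theta_0=\theta^t$.*

*(a) For every $\delta>0$, $\Pi(|\zeta|>\delta\mid Y)\to0$ in probability.*

*(b) Suppose that, given hyperparameters whose law does not depend on $p$, the entries of $\Lambda$ and $\Gamma_1$ are independent. Suppose each column has a symmetric unimodal entry law not depending on $p$, and that for the first columns of $\Lambda$ and $\Gamma_1$ these laws have densities strictly decreasing in $|x|$. Then $\zeta(\theta_0)$ converges in probability to a random variable $\zeta_\infty>0$, and the posterior probability of*
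$$
\|\Lambda\Lambda^\top-\Lambda_0\Lambda_0^\top\|_F+\|\Gamma_1\Gamma_1^\top-\Gamma_{01}\Gamma_{01}^\top\|_F\le p\,\zeta_\infty/2
$$
*tends to zero in probability.*

Part (b) covers the untruncated multiplicative gamma process. It is enough that one study be small relative to $p$.

We now show that full mixing removes the inconsistency.

**Theorem 3 (Contraction under full mixing).** *Suppose Assumptions 1–3 hold, $\mathcal H=\mathcal G$, and $\pi_R$ has a continuous positive density. No condition on $p/n$ is imposed.*

*(a) For some constant $C$, with high probability,*
$$
\min_{O\in\mathcal K}\|B-B_0O\|_F\le C\epsilon_np^{1/2}.
$$
*In particular, every covariance component has relative Frobenius error at most a constant times $\epsilon_n$.*

*(b) In model (1), let $(k,q_1,\dots,q_S)$ range over a fixed finite set containing the truth. Use such a prior within each model, and give the models probabilities proportional to $\exp\{-a_n(d+\sum_sd_s)\}$, where*
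$$
(n+p)\log(np)=o(a_n),\qquad \ell_na_n=o(np).
$$
*Then, with high probability, all latent dimensions are correct and (a) holds.*

A suitable $a_n$ exists because $\epsilon_n\to0$. For bounded loadings, $\epsilon_n$ is of order $n^{-1/2}+p^{-1/2}$ up to a logarithm.

Our last result concerns uncertainty quantification when $p/n\to0$. Consider the average variance explained by the factors,
$$
v(B)=\frac1{np}\sum_sn_s\|B_s\|_F^2 .
$$

**Theorem 4 (Loss of coverage).** *In model (1), suppose Assumptions 1–3 hold, the true loadings are bounded, $g$ is standard Gaussian, and $\pi_R$ has a continuous positive density on $\mathcal H$.*

*(a) Let $\mathcal H=\mathcal D$ and $\int\lambda\gamma_s^\top d\mu_0\ne0$ for some $s$. If $p/n\to0$ and $p^2/(n\log n)\to\infty$, there is $c>0$ such that, with high probability,*
$$
v(B)\le v(B_0)-cp/n .
$$
*Hence every equal-tailed credible interval for $v$ of fixed level has coverage tending to zero.*

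*(b) If $\mathcal H=\mathcal G$, then $v(B)-v(B_0)=O_\Pi\{(\log n/n)^{1/2}+\epsilon_n^2\}$. In the regime of (a), this bound is $o(p/n)$.*

**Remark 2.** The coverage results of Mauri et al. (2025) require $n^{1/2}/p\to0$. Up to a logarithm, the standard posterior in (a) is already miscalibrated at that dimension. Their method fixes the factors at an orthonormal estimate, which prevents the prior from choosing the factorization. It therefore has a statistical advantage over the standard posterior as well as a computational one.

## 4 An example

Take $k=q_s=1$, Gaussian $g$ and $\mathcal H=\mathcal D$. Under $\mu_0$, let $\lambda$ and $\gamma_s$ have second moments $1$ and $a_s^2$, and let $\int\lambda\gamma_s\,d\mu_0=\rho_sa_s$. Criterion (6) becomes
$$
\log\Big(1+\sum_sw_s\beta_s^2\Big)+\omega\sum_s\log\big(a_s^2-2\rho_sa_s\beta_s+\beta_s^2\big).
$$
For small $\omega$, the stationarity equations give $\beta_s=\omega\rho_s/(w_sa_s)+O(\omega^2)$. The distortion in study $s$ is therefore governed by $p/n_s$.

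For $\omega=\infty$, Theorem 1 gives $\beta_s=\rho_sa_s$. The posterior of $\Lambda\Lambda^\top$ then concentrates at
$$
\Big(1+\sum_sw_s\rho_s^2a_s^2\Big)\Lambda_0\Lambda_0^\top .
$$
Suppose the batch effects have loadings twice as large as the shared ones, with cosine $\rho_s=1/2$. The posterior reports twice the true shared covariance, with vanishing relative uncertainty. The fully mixed version of the same prior recovers the true value.

## 5 Discussion

With dense loadings and $p$ at least of order $n$, prior independence between shared and specific loadings changes what the posterior estimates. Better sampling algorithms cannot correct this. A prior that is mixed over the symmetry group does correct it, at the cost of one low-dimensional Gibbs step. Shrinkage then acts on $U$, so near-sparsity of $B$ is encouraged only up to a linear recombination of columns.

Several questions remain. We have kept $S$ and the true dimensions fixed. For overfitted shrinkage priors, Theorem 2 proves failure at a class of random truths but does not give the limit. We have not proved a Bernstein–von Mises theorem for the fully mixed posterior. Our results concern exact posteriors, and make no claim about mixing times, variational approximations or finite-sample performance.

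---

# Supplementary material

## A Proofs of the theoretical results

### A.1 Preliminary results

Put $W=ZR^\top$, which has the same zero pattern as $Z$. Given $R$, the rows of $W_s$ are independent $N(0,R_sR_s^\top)$. Let
$$
X=ZB^\top=WU^\top,\qquad X_0=Z_0B_0^\top,\qquad \Delta=X-X_0,\qquad E=Y-X_0 .
$$
Since $\log p=o(n)$, standard Gaussian norm and chi-squared bounds show that the following event has probability tending to one:
$$
\|E\|^2\le C(n+p),\qquad cn\le\|E^{(j)}\|^2\le Cn\ \text{ for all }j,
$$
$$
\|Z_{0s}^\top Z_{0s}/n_s-I\|\le(\log n/n)^{1/2}\ \text{ for all }s .
$$
We work on this event. It gives $\|X_0^{(j)}\|^2+\|Y^{(j)}\|^2\le C\ell_nn$. Also $B_0^\top B_0/p\to\Omega_0$, so all singular values of $B_0$ are of order $p^{1/2}$.

After integrating out $\Sigma$, the likelihood relative to its value at $X_0$ is
$$
\mathcal L=\prod_jx_j^{-(a_\sigma+n/2)},\qquad x_j=\frac{2b_\sigma+\|E^{(j)}-\Delta^{(j)}\|^2}{m_j},\qquad m_j=2b_\sigma+\|E^{(j)}\|^2 .
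$$

**Lemma 1 (Recovery of the mean).** *Parts (a) and (b) hold for any fixed fitted pattern, correct or not.*

*(a) For some $C$, the event $\mathcal B=\{\max_j\|\Delta^{(j)}\|^2\le C\ell_nn\}$ has posterior probability at least $1-p\,2^{d-n/2}$.*

*(b) Everywhere, $\log\mathcal L\le C(n+p)\log n$. On $\mathcal B$,*
$$
\log\mathcal L\le C(n+p)\log n-c\|\Delta\|_F^2/\ell_n .
$$

*(c) For the correct pattern, $\int\mathcal L\,d\Pi\ge e^{-C(n+p)\log(np)}$, and $\|\Delta\|_F^2\le Cnp\,\epsilon_n^2$ with high probability.*

*Proof.* (a) Halving row $j$ of $U$ halves $X^{(j)}$ and leaves the other columns of $X$ unchanged. This map has Jacobian $2^{-d}$ and does not decrease the prior density. On the event
$$
\|X^{(j)}\|\ge10\{\|Y^{(j)}\|+(2b_\sigma)^{1/2}\},
$$
it reduces $x_j$ by a factor of at least two. The image of this event has posterior probability at most one, so the event has posterior probability at most $2^{d-n/2}$. A union bound proves (a).

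(b) Let $P$ project onto the column space of $\Delta$, which has bounded dimension. Put $u_j=\|PE^{(j)}\|^2$. Then $\sum_ju_j\le C(n+p)$ and
$$
\|E^{(j)}-\Delta^{(j)}\|^2\ge\|E^{(j)}\|^2-2u_j+\tfrac12\|\Delta^{(j)}\|^2 .
$$
If $u_j\le m_j/4$, it follows that
$$
\log x_j\ge-4u_j/m_j+\log\{1+\|\Delta^{(j)}\|^2/(2m_j)\}.
$$
On $\mathcal B$, the last term is at least $c\|\Delta^{(j)}\|^2/(\ell_nn)$.

If $u_j>m_j/4$, then $u_j\ge cn$ and $x_j\ge2b_\sigma/m_j$. Thus $\log x_j\ge-C(u_j/n)\log n$. On $\mathcal B$, the quantity $\|\Delta^{(j)}\|^2/(\ell_nn)$ is bounded, so it can be added to this lower bound after increasing $C$. Summing over $j$ proves both claims.

(c) Restrict $R$ to a compact neighbourhood of $I$ in $\mathcal H$. Restrict all free entries of $U-B_0$ and $W-Z_0$ to be at most $(np)^{-1}$ in absolute value. Since $\log g(x)\ge-C(1+x^2)$, this set has prior probability at least $e^{-C(n+p)\log(np)}$. On it, $\|\Delta\|_F\le C(np)^{-1/2}$, and so
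$$
-\log\mathcal L\le C\sum_j\big(n^{1/2}\|\Delta^{(j)}\|+\|\Delta^{(j)}\|^2\big)\le C .
$$
This proves the lower bound on the integral. Together with (a) and (b), it gives $\|\Delta\|_F^2\le C\ell_n(n+p)\log(np)=Cnp\,\epsilon_n^2$ with high probability. ∎

We next choose one point on each orbit. Let $V_h$ be the span of $\{U^{(l)}:T_l\supseteq T_h\}$, and let $\bar U^{(h)}$ be the orthogonal projection of $B_0^{(h)}$ onto $V_h$. Replacing $U$ by $UA$, with $A\in\mathcal G$, changes neither $V_h$ nor $\bar U$. When $U$ and $\bar U$ have full column rank, there are unique $A\in\mathcal G$ and $\bar W$ such that
$$
U=\bar UA,\qquad W=\bar WA^{-\top}. \tag{7}
$$

**Lemma 2 (Recovery of the orbit).** *With high probability, (7) is defined and*
$$
\|\bar U-B_0\|_F\le C\epsilon_np^{1/2},\qquad\|\bar W-Z_0\|_F\le C\epsilon_nn^{1/2}. \tag{8}
$$

*Proof.* The matrix $U$ has full rank almost surely. Let $P_s$ project onto the column space of $U_s$. Since $(I-P_s)U_sW_s^\top=0$, Lemma 1 gives
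$$
\|(I-P_s)B_{0s}Z_{0s}^\top\|_F\le C\epsilon_n(np)^{1/2}.
$$
The column spaces of $U_s$ and $B_{0s}$ have equal dimension. Their projections therefore differ by at most $C\epsilon_n$ in norm.

Take a unit vector $x\in V_h$ and write $x=B_0a+x_\perp$, with $B_0^\top x_\perp=0$. For each $s\in T_h$, the vector $x$ lies in the column space of $U_s$. Hence
$$
\|x_\perp\|^2+cp\sum_{l\notin J_s}a_l^2\le C\epsilon_n^2 .
$$
If $T_l\not\supseteq T_h$, then $l\notin J_s$ for some $s\in T_h$. Thus $x$ is within $C\epsilon_n$ of the span of $\{B_0^{(l)}:T_l\supseteq T_h\}$. That span has the same dimension as $V_h$, so their projections differ by at most $C\epsilon_n$. This proves the first bound and shows that $\bar U$ has full rank. The second bound follows from
$$
(\bar W-Z_0)\bar U^\top=\Delta+Z_0(B_0-\bar U)^\top. \qquad ∎
$$

Let $\Phi_n$ be $\Phi$ with $\mu_0$ replaced by the empirical distribution of the rows $\bar u_j$ of $\bar U$. With $\hat S_s=\bar W_s^\top\bar W_s/n_s$, put
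$$
\kappa_n(Q)=\sum_s\frac{n_s}{n}\Big\{\log|\det Q_s|+\tfrac12\mathrm{tr}(Q_s^{-1}\hat S_sQ_s^{-\top})\Big\}.
$$
By (8), $\|\hat S_s-I\|\le C\epsilon_n$. Let $\nu$ be a right Haar measure on $\mathcal G$.

**Lemma 3 (The posterior along an orbit).** *Given $(\bar U,\bar W)$, the posterior law of $(A,R)$ is proportional to*
$$
\exp\{p\,\Phi_n(A)-n\,\kappa_n(AR)\}\,\nu(dA)\,\pi_R(dR). \tag{9}
$$
*Moreover, $B=\bar UQ$ and $Z=\bar WQ^{-\top}$, where $Q=AR$.*

*Proof.* The action of $A'\in\mathcal G$ multiplies Lebesgue measure on the free entries of $(U,W)$ by
$$
\chi(A')=|\det A'|^p\prod_s|\det A'_s|^{-n_s}.
$$
In the coordinates (7), it fixes $(\bar U,\bar W)$ and sends $A$ to $AA'$. Since $\chi$ is multiplicative, the measure $\chi(A)^{-1}dU\,dW$ is invariant. By uniqueness of Haar measure, it is the product of a measure on $(\bar U,\bar W)$ and $\nu(dA)$.

The likelihood depends only on $X=\bar W\bar U^\top$. The prior density of $(U,W)$ given $R$ is proportional to
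$$
\prod_{j,h}g(\bar u_j^\top A^{(h)})\prod_s|\det R_s|^{-n_s}\exp\big\{-\tfrac12\|\bar W_s(A_sR_s)^{-\top}\|_F^2\big\}.
$$
Multiplying by $\chi(A)$ gives (9). ∎

Write $N(A)=\|A\|+\|A^{-1}\|$. Its sublevel sets are compact in $\mathcal G$.

**Lemma 4 (Convergence and tails).** *Uniformly over $(\bar U,\bar W)$ satisfying (8), we have $\Phi_n\to\Phi$ and $\kappa_n\to\kappa$ uniformly on compact sets. For large $n$ and all $t\ge1$,*
$$
\Phi_n(A)\le C-c\log N(A),\qquad\kappa_n(Q)\ge-C+c\log N(Q),\qquad\nu\{N\le t\}\le Ct^C .
$$

*Proof.* The empirical law of the $\bar u_j$ converges to $\mu_0$ in Wasserstein-2 distance. Also
$$
|\log g(x)-\log g(y)|\le C(1+|x|+|y|)|x-y| .
$$
These facts give the convergence of $\Phi_n$. The convergence of $\kappa_n$ follows from $\hat S_s\to I$.

Choose $\pi_0>1/\alpha$ with $\sup_{a\neq0}\mu_0\{a^\top b=0\}<1-\pi_0$. We claim that, for some $t_0>0$ and all large $n$, every unit vector $a$ satisfies $|\bar u_j^\top a|\ge t_0$ for at least a fraction $\pi_0$ of the rows. Otherwise, take counterexamples with $t_0\to0$, $n\to\infty$ and $a\to a_*$. The portmanteau theorem gives
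$$
\mu_0\{|a_*^\top b|\le\delta(1+\|b\|)\}\ge1-\pi_0\qquad\text{for every }\delta>0,
$$
which contradicts the choice of $\pi_0$. Consequently, for every $a\ne0$,
$$
\frac1p\sum_j\log g(\bar u_j^\top a)+\log\|a\|\le C-\alpha\pi_0\log(1+t_0\|a\|)+\log\|a\|\le C-c\,\big|\log\|a\|\big| .
$$
Let $\hat A$ be $A$ with its columns scaled to unit length. Then
$$
\log|\det A|=\sum_h\log\|A^{(h)}\|+\log|\det\hat A|,\qquad \log|\det\hat A|\le C-\log\|\hat A^{-1}\| .
$$
Since $\log N(A)\le C+\log\|\hat A^{-1}\|+\sum_h|\log\|A^{(h)}\||$, the bound on $\Phi_n$ follows.

For $\kappa_n$, use $\hat S_s\succeq I/2$ and apply $\log x+1/(4x^2)\ge|\log x|-C$ to the singular values of each $Q_s$. Every nonzero entry of $Q$ or $Q^{-1}$ occurs in some $Q_s$ or $Q_s^{-1}$, so this controls $N(Q)$.

Finally, the density of $\nu$ on the free entries of $A$ is proportional to the reciprocal absolute determinant of the linear map $A'\mapsto A'A$. It is therefore at most $CN(A)^{d^2}$, which gives the last bound. ∎

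We also record one algebraic fact. If $Q$ lies in a fixed compact subset of $\mathcal G$, then
$$
\mathrm{dist}(Q,\mathcal K)\le C\max_s\|Q_sQ_s^\top-I\| . \tag{10}
$$
To see this, let $\delta$ denote the maximum, so that $\|Q_s^\top-Q_s^{-1}\|\le C\delta$. If $T_l\supsetneq T_h$ and $s\in T_h$, then $(Q_s^{-1})_{hl}=0$, and hence $|Q_{lh}|\le C\delta$. The remaining diagonal blocks are then within $C\delta$ of their orthogonal polar factors. Since $\log x+1/(2x^2)$ is minimized only at $x=1$, (10) also shows that the minimizers of $\kappa$ are exactly $\mathcal K$.

### A.2 Proofs of the main results

**Proof of Proposition 1.** Condition on all variables except $B^{(h)}$ and $Z^{(l)}$. The translation
$$
(B^{(h)},Z^{(l)})\mapsto(B^{(h)}+tB^{(l)},\,Z^{(l)}-tZ^{(h)})
$$
preserves the zero pattern and the likelihood. Under the prior, the free entries of $(B^{(h)}/r_h,Z^{(l)})$ form a standard Gaussian vector. The stated ratio is its coordinate along the direction of this translation. The likelihood depends only on the orthogonal coordinates, so this coordinate remains standard Gaussian under the posterior. ∎

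**Proof of Theorem 1.** The bounds of Lemma 4 pass to $\Phi$ and $\kappa$. Both functions are continuous, so $\mathcal Q_\omega$ is nonempty and compact. By Lemmas 2 and 3, it suffices to show that $AR$ approaches $\mathcal Q_\omega$ under (9), uniformly over (8). Lemma 4 gives, for large $p$ and $t\ge1$,
$$
\int_{N(A)>t}e^{p\Phi_n(A)}\,\nu(dA)\le e^{Cp}t^{-cp}. \tag{11}
$$

*Case $0<\omega<\infty$.* Let $F_n=(p/n)\Phi_n(A)-\kappa_n(AR)$, and let $F^*$ be the maximum of (5). Fix an open neighbourhood of $\mathcal M_\omega$. By Lemma 4, there is $\delta>0$ such that eventually $F_n\le F^*-2\delta$ outside this neighbourhood. Also, $\int e^{mF_n}d\nu\,d\pi_R\le C$ for some fixed $m$. The integral of $e^{nF_n}$ outside the neighbourhood is therefore at most $Ce^{n(F^*-2\delta)}$.

On a fixed small neighbourhood of a maximizer, eventually $F_n\ge F^*-\delta$. This neighbourhood has positive measure because $\pi_R$ has support $\mathcal H$. The total integral is thus at least $ce^{n(F^*-\delta)}$, which proves the claim.

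*Case $\omega=0$.* Let $\kappa^*=\min\kappa$. Outside any fixed neighbourhood of $\mathcal K$, eventually $\kappa_n\ge\kappa^*+2\delta$ for some $\delta>0$. By (11), the corresponding part of (9) has mass at most $e^{Cp-n(\kappa^*+2\delta)}$. A small neighbourhood of $(I,I)$ has mass at least $ce^{-Cp-n(\kappa^*+\delta)}$. The ratio tends to zero because $p=o(n)$.

*Case $\omega=\infty$.* Put $I_n(A)=\int e^{-n\kappa_n(AR)}\pi_R(dR)$. Then $I_n\le e^{Cn}$ everywhere, and $I_n\ge e^{-Cn}$ on each compact set. The marginal density of $A$ is proportional to $e^{p\Phi_n}I_n$. Since $n=o(p)$, the argument of the first case shows that $A$ approaches the maximizers of $\Phi$.

For $A$ in a compact set, the minimizers of $\kappa(A\,\cdot)$ lie in a compact subset of $\mathcal H$. Balls of fixed radius centred in that subset have $\pi_R$-mass bounded below. Hence, for every $\delta>0$, the conditional probability of
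$$
\kappa(AR)\le\min_{R'\in\mathcal H}\kappa(AR')+\delta
$$
tends to one, uniformly in $A$. By compactness and continuity, pairs that satisfy both optimality conditions up to vanishing errors approach $\mathcal M_\infty$. ∎

In the next three proofs we use the following observation. For every nonzero symmetric $d\times d$ matrix $M$,
$$
p^{-2}\|B_0MB_0^\top\|_F^2\to\mathrm{tr}(M\Omega_0M\Omega_0)>0,
$$
and the convergence is uniform on compact sets. Since $\mathcal Q_\omega$ is compact, the posterior misses any covariance whose coefficient matrix in the basis $B_0$ is wrong at every $Q\in\mathcal Q_\omega$.

**Proof of Corollary 1.** In the coordinates (3),
$$
Q_s^{-1}=\begin{pmatrix}D_0^{-1}&D_0^{-1}\beta_s\\0&D_s^{-1}\end{pmatrix}.
$$
With $\Xi=I+\sum_sw_s\beta_s\beta_s^\top$, this gives
$$
\kappa(Q)=\log|\det D_0|+\tfrac12\mathrm{tr}(D_0^{-1}\Xi D_0^{-\top})+\sum_sw_s\Big(\log|\det D_s|+\tfrac12\|D_s^{-1}\|_F^2\Big). \tag{12}
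$$
Let $(A,R)\in\mathcal M_\omega$. Since $R$ is diagonal, $A$ and $Q=AR$ have the same shears.

Suppose that $\beta_s=0$. The derivative of (12) in $\beta_s$ then vanishes, so the derivative of $\Phi$ in $\beta_s$ must vanish too. If $a_1,\dots,a_{q_s}$ are the columns of the diagonal block of $A$ corresponding to $\Gamma_s$, this says
$$
\sum_h\Big\{\int\lambda\,\psi(a_h^\top\gamma_s)\,d\mu_0\Big\}a_h^\top=0 .
$$
The $a_h$ form a basis, so each integral is zero.

If $g$ is Gaussian, the integral is a positive multiple of $(\int\lambda\gamma_s^\top d\mu_0)a_h$. The same is true if $\mu_0$ is centred and elliptical. In that case the conditional mean of $\lambda$ given $x=a_h^\top\gamma_s$ is linear, and the multiple is $E\{x\psi(x)\}/E(x^2)>0$. In either case $\int\lambda\gamma_s^\top d\mu_0=0$, a contradiction.

Thus $\beta_s\ne0$ throughout $\mathcal Q_\omega$. The coefficient matrices of both $\Gamma_s\Gamma_s^\top$ and $\Lambda\Lambda^\top+\Gamma_s\Gamma_s^\top$ have the nonzero off-diagonal block $-\beta_sD_sD_s^\top$. The true block is zero, so both are missed.

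If $\mathcal H=\mathcal D$, optimality under a common rescaling of the shared columns gives $\mathrm{tr}(D_0^{-1}\Xi D_0^{-\top})=k$. Since $\mathrm{tr}\,\Xi>k$, we have $D_0D_0^\top\ne I$. Hence $\Lambda\Lambda^\top$ is missed. ∎

**Proof of Corollary 2.** We may take $g$ standard Gaussian. Fix the shears, and let $D'_0,\dots,D'_S$ be the diagonal blocks of $A$. Let $H_0=\int\lambda\lambda^\top d\mu_0$, and let $H_s$ be the matrix integral in (6). Up to a constant,
$$
\Phi(A)=\sum_{s=0}^S\Big\{\log|\det D'_s|-\tfrac12\mathrm{tr}(D_s'^\top H_sD'_s)\Big\}.
$$
Its maximum over the blocks is a constant minus $\frac12\sum_{s=0}^S\log\det H_s$. This is attained exactly when $D_s'^\top H_sD'_s=I$ for all $s$. The minimum of (12) over the blocks is a constant plus $\frac12\log\det\Xi$. This is attained exactly when $D_0D_0^\top=\Xi$ and $D_sD_s^\top=I$ for $s\ge1$.

Both optima can be attained together. The second set of conditions leaves a right rotation of each $D_s$ free. Choose it to make $D_s^\top H_sD_s$ diagonal, and take the corresponding block of $R$ to be the positive square root of that diagonal matrix.

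Every maximizer of (5) therefore satisfies both sets of conditions, and its shears minimize (6). This proves the formulas. If all cross moments vanish, (6) is uniquely minimized at zero, so the posterior is consistent. The converse is Corollary 1. ∎

**Proof of Corollary 3.** (a) After rescaling $\Omega_0$ by the variance of $g$,
$$
\Phi(A)=\log|\det A|-\tfrac12\mathrm{tr}(A^\top\Omega_0A)+\text{constant}.
$$
At a critical point $A$, we have $(A^\top\Omega_0A)_{lh}=1\{l=h\}$ whenever $T_l\supseteq T_h$. For $A'\in\mathcal G$, let $A'_{[T]}$ be its diagonal block on the columns with $T_h=T$. Then
$$
\Phi(AA')-\Phi(A)\le\frac d2+\sum_T\Big(\log|\det A'_{[T]}|-\tfrac12\|A'_{[T]}\|_F^2\Big)\le0 .
$$
The first inequality is strict unless $A'$ is block diagonal, and the second is strict unless the blocks are orthogonal. Thus every critical point is a maximizer, and the maximizers form one coset $A_*\mathcal K$.

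If $A_*\in\mathcal K\mathcal H\mathcal K$, both terms of (5) can be optimized together. Hence $\mathcal Q_\omega\subseteq\mathcal K$.

Conversely, suppose $(A,R)\in\mathcal M_\omega$ and $AR\in\mathcal K$. The derivative of $\kappa$ vanishes at $AR$, so $A$ is critical for $\Phi$. Hence $A\in A_*\mathcal K$ and $A_*\in\mathcal K\mathcal H\mathcal K$. Every $A_*\in\mathcal G$ arises from a compactly supported $\mu_0$ with $\Omega_0=(A_*A_*^\top)^{-1}$. Choosing $A_*\notin\mathcal K\mathcal H\mathcal K$ therefore gives $\mathcal Q_\omega\cap\mathcal K=\emptyset$.

(b) Up to a constant, $-\Phi(A)$ is the Kullback–Leibler divergence of the law of $A^\top b$ from $g^{\otimes d}$. At a maximizer, $A^\top A_*^{-\top}u$ therefore has independent entries. An invertible linear map that preserves independence of non-Gaussian coordinates is a permutation times a diagonal matrix (Comon, 1994, Theorem 11). Thus the columns of every $Q\in\mathcal Q_\infty$ are rescaled and permuted columns of $A_*$. It follows that $QQ^\top\ne I$. ∎

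**Proof of Theorem 2.** (a) Multiply the rows of $\Gamma_1$ by independent random signs $\varepsilon_j$. The prior is unchanged, and $\zeta$ becomes $p^{-2}\varepsilon^\top M\varepsilon$ for a matrix with $|M_{jj'}|\le1$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) states that
$$
\mathrm{pr}(|\varepsilon^\top M\varepsilon-\mathrm{tr}M|>x)\le2\exp\{-c\min(x^2/\|M\|_F^2,\ x/\|M\|)\}.
$$
Here $|\mathrm{tr}M|$, $\|M\|$ and $\|M\|_F$ are at most $p$. Thus $\Pi(|\zeta|>\delta)\le2e^{-c_\delta p}$ for large $p$, with $c_\delta>0$.

Let $m,f\in\mathbb R^{n_1}$ be the scores of the first shared and first specific factors in study 1. Generating data from $\theta^t$ is equivalent to generating them from $\theta$ with $m\mid f\sim N(tf,I)$. Relative to the joint law of parameters, factors and data under the prior, this law has density
$$
\exp(tm^\top f-t^2\|f\|^2/2).
$$
Under the altered law, the logarithm of this density divided by $n_1$ tends to $t^2/2$ in probability. The density is therefore at most $e^{t^2n_1}$ with probability tending to one. Under the unaltered law, the expected posterior equals the prior. Hence
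$$
E\,\Pi(|\zeta|>\delta\mid Y)\le o(1)+2e^{t^2n_1-c_\delta p}\to0 .
$$

(b) Condition on the hyperparameters. Then $\zeta(\theta^t)$ is an average of a bounded function over pairs of independent rows, and it has variance $O(1/p)$. Let $(\lambda,\gamma)$ and $(\lambda',\gamma')$ be two independent rows of $(\Lambda,\Gamma_1)$, with subscripts now denoting their entries. The limit is
$$
\zeta_\infty=E\{h_1(\lambda_1\lambda'_1)\,h_2(xx')\},\qquad x=\gamma_1+t\lambda_1,\quad x'=\gamma'_1+t\lambda'_1,
$$
where
$$
h_1(y)=E\Big\{\Big[y+\sum_{i\ge2}\lambda_i\lambda'_i\Big]\Big\},\qquad h_2(y)=E\Big\{\Big[y+\sum_{i\ge2}\gamma_i\gamma'_i\Big]\Big\}.
$$
Each sum is symmetric and has zero in its support. Hence $h_1$ and $h_2$ are odd and positive on $(0,\infty)$.

Given $\lambda_1$ and $\lambda'_1$, let $f_1$ and $f_2$ be the densities of $x$ and $x'$. The conditional mean of $h_2(xx')$ is
$$
\int_0^\infty\!\!\int_0^\infty h_2(yy')\{f_1(y)-f_1(-y)\}\{f_2(y')-f_2(-y')\}\,dy\,dy' .
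$$
By strict unimodality, the two differences have the signs of $t\lambda_1$ and $t\lambda'_1$. The integral therefore has the sign of $\lambda_1\lambda'_1$, and $\zeta_\infty>0$.

By the Cauchy–Schwarz inequality, $|\zeta-\zeta(\theta_0)|$ is at most $p^{-1}$ times the sum of the two Frobenius errors in the statement. The conclusion now follows from (a), applied on $\{\zeta_\infty>4\delta\}$, by letting $\delta\to0$. ∎

**Proof of Theorem 3.** (a) Let $\kappa_n^*=\min_{\mathcal G}\kappa_n$. By Lemma 4, the minimizers lie in a fixed compact set. The first two derivatives of $\kappa_n$ are uniformly bounded on compact sets.

With $I_n$ as in the proof of Theorem 1, we have $I_n(A)\le e^{-n\kappa_n^*}$ for all $A$. For $A$ in a compact set, integrating over those $R$ with $AR$ within $1/n$ of a minimizer gives
$$
I_n(A)\ge cn^{-d^2}e^{-n\kappa_n^*}. \tag{13}
$$
Combine (11) with (13) on a neighbourhood of $I$. For a large fixed $t$, the probability of $N(A)>t$ under (9) is then at most $Cn^{d^2}e^{-p}$, which tends to zero. On $\{N(A)\le t\}$, (13) shows that, with conditional probability at least $1-C/n$,
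$$
\kappa_n(Q)\le\kappa_n^*+(d^2+1)\frac{\log n}{n}. \tag{14}
$$
In particular, $Q$ lies in a fixed compact set.

Put $G_s=(Q_sQ_s^\top)^{-1}$. On this compact set,
$$
\begin{aligned}
\kappa_n(Q)-\kappa_n(I)&=\sum_s\frac{n_s}{2n}\big(\mathrm{tr}\{(G_s-I)\hat S_s\}-\log\det G_s\big)\\
&\ge c\sum_s\|G_s-I\|_F^2-C\epsilon_n\sum_s\|G_s-I\|_F .
\end{aligned}
$$
By (14), the left side is at most $C\epsilon_n^2$. Hence $\max_s\|G_s-I\|\le C\epsilon_n$. Now apply (10), (8) and $B=\bar UQ$.

(b) Call $d+\sum_sd_s$ the size of a model. By Lemma 1, the Bayes factor of any model against the true one is at most $e^{C(n+p)\log(np)}$. A model of larger size has prior odds at most $e^{-a_n}$, so its posterior probability tends to zero.

The numbers $(d,d_1,\dots,d_S)$ determine the model, because $\sum_sd_s-d=(S-1)k$. Every remaining incorrect model therefore has $d$ or some $d_s$ below its true value. The nonzero singular values of $X_0$, and of its block for each study, are of order $(np)^{1/2}$. Hence $\|\Delta\|_F^2\ge cnp$ throughout such a model.

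By Lemma 1(a), for large $n$ its marginal likelihood is at most twice the integral over $\mathcal B$. By Lemma 1(b) and (c), its posterior odds are at most
$$
2\exp\{Ca_n+C(n+p)\log(np)-cnp/\ell_n\}\to0 .
$$
There are finitely many models, and within the true one part (a) applies. ∎

**Proof of Theorem 4.** We first show that, in both cases, $Q$ and $R$ lie in fixed compact sets with high probability. In case (b), this follows from the proof of Theorem 3.

In case (a), Theorem 1 places $Q$ near $\mathcal K$, so each $\|B^{(h)}\|^2$ is of order $p$. Given $(B,Z)$, the law of $R=\mathrm{diag}(r_h)$ is proportional to
$$
\prod_hr_h^{-p}\exp\{-\|B^{(h)}\|^2/(2r_h^2)\}\,\pi_R(dR).
$$
As in the proof of Theorem 1, it concentrates at $r_h^2=\|B^{(h)}\|^2/p$. Thus, in both cases, the eigenvalues of $Z^\top Z$ and $W^\top W$ are of order $n$ with high probability.

*Step 1: the norm of the fitted mean.* Given $X$, the variance $\sigma_j^2$ is inverse gamma with mean at most $C(1+\|E^{(j)}-\Delta^{(j)}\|^2/n)$. Hence $\sum_j\sigma_j^2=O_\Pi(p)$.

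Let $P$ project onto the column space of $W$. Given $(W,R,\Sigma)$, the vector $X^{(j)}$ is Gaussian with mean $P_jY^{(j)}$ and covariance $\sigma_j^2P_j$, where
$$
P_j=W(W^\top W+\sigma_j^2I)^{-1}W^\top .
$$
We have $\mathrm{tr}P_j\le d$, $\|P_j-P\|\le C\sigma_jn^{-1/2}$ and $\|Y^{(j)}\|^2\le Cn$. Therefore $\|X-PY\|_F=O_\Pi(p^{1/2})$, and
$$
\|X\|_F^2=\|PY\|_F^2+O_\Pi(pn^{1/2}).
$$
Put $X_1=(I-P)X_0=-(I-P)\Delta$. This matrix has rank at most $d$ and Frobenius norm at most $C\epsilon_n(np)^{1/2}$. Also, $\langle X_0,E\rangle$ is of order $(np)^{1/2}$ in probability. Thus
$$
\|PY\|_F^2=\|X_0\|_F^2-\|X_1\|_F^2+2\langle X_0-X_1,E\rangle+\|PE\|_F^2=\|X_0\|_F^2+O_\Pi(np\,\epsilon_n^2).
$$
Finally, $Z_{0s}^\top Z_{0s}-n_sI$ is of order $n^{1/2}$ in probability. Combining these bounds,
$$
\|X\|_F^2/(np)=v(B_0)+O_\Pi(n^{-1/2}+\epsilon_n^2). \tag{15}
$$

*Step 2: comparison with $v(B)$.* Let $N_h=\sum_{s\in T_h}n_s$. Then
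$$
\|X\|_F^2-np\,v(B)=\sum_{l,h}B^{(l)\top}B^{(h)}\big(Z^{(l)\top}Z^{(h)}-N_h1\{l=h\}\big). \tag{16}
$$
In model (1), any two sets $T_l,T_h$ are nested or disjoint. Disjoint pairs contribute zero.

In case (a), the law of $R$ given $(U,W)$ is proportional to
$$
\prod_hr_h^{-N_h}\exp\{-\|W^{(h)}\|^2/(2r_h^2)\}\,\pi_R(dR).
$$
With Lebesgue measure in place of $\pi_R$, the variables $\|Z^{(h)}\|^2=\|W^{(h)}\|^2/r_h^2$ would be chi-squared with $N_h-1$ degrees of freedom. The density of $\pi_R$ is bounded above and below on a fixed neighbourhood of the mode, and the mass outside that neighbourhood is exponentially small. Hence $\|Z^{(h)}\|^2=N_h+O_\Pi(n^{1/2})$.

For $l\ne h$ with $T_l\supseteq T_h$, Proposition 1 and $p\le n$ give
$$
Z^{(l)\top}Z^{(h)}=B^{(l)\top}B^{(h)}/r_h^2+O_\Pi(n^{1/2}).
$$
Every term of (16) is therefore nonnegative up to an error $O_\Pi(pn^{1/2})$, and the sum is at least $c\|\Lambda^\top\Gamma_s\|_F^2-O_\Pi(pn^{1/2})$. By consistency and the nonzero cross moment, $\|\Lambda^\top\Gamma_s\|_F^2\ge cp^2$ with high probability. With (15), this yields
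$$
v(B)\le v(B_0)-cp/n+O_\Pi\{n^{-1/2}+(\log n)/p\}.
$$
The remainder is negligible relative to $p/n$ because $p^2/(n\log n)\to\infty$. This proves (a).

In case (b), $\kappa_n$ has bounded second derivatives near $Q$, and (14) places $\kappa_n(Q)$ within $C(\log n)/n$ of its minimum. Its gradient at $Q$ is therefore at most $C(\log n/n)^{1/2}$ in norm. For $T_l\supseteq T_h$, with $e_l$ denoting a coordinate vector,
$$
\frac{d}{dt}\,\kappa_n\{Q(I+te_le_h^\top)\}\Big|_{t=0}=\frac{N_h1\{l=h\}-Z^{(l)\top}Z^{(h)}}{n}.
$$
Hence (16) is $O_\Pi\{p(n\log n)^{1/2}\}$. Combining this with (15) proves (b). ∎
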